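# Diverging spin transfer with frozen charge in the disordered 1-D Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work suggests that charge disorder localises the charge of the Hubbard chain but not its spin. We prove a form of this separation for the infinite chain at any disorder strength. The result covers infinite-temperature states, and charge density waves containing a random density $\sigma$ of unpaired spins. As the interaction $U$ tends to zero, the dynamics on times of order $1/U$ converges to spin exchange between frozen Anderson orbitals. The charge that an interval exchanges with the rest of the chain keeps its non-interacting value, while the spin that long intervals exchange diverges as $\sigma\to0$. At infinite temperature and low filling, charge transfer is thus arbitrarily small while spin transfer is arbitrarily large, and the bound on spin persists for all later times. We make no assumption about many-body level statistics or thermalisation.

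*Introduction* – Many-body localisation is expected to be incompatible with a continuous non-Abelian symmetry [1,2]. The Hubbard chain in a spin-independent random potential is the standard example. Simulations find nearly frozen charge alongside slowly relaxing spin [3,4], as reviewed in Ref. [5]. Thomson [6] traced this to spin-flip terms that survive in a truncated flow-equation Hamiltonian for twelve sites, and suggested that charge density waves escape them.

The closest analytical work is by Kozarzewski, Prelovšek and Mierzejewski [7]. Assuming frozen charges, they obtained an exchange model for the spins and predicted subdiffusion from a weak-link argument. Rigorous results on related models concern the entanglement of $\eta$-pairing states [8] or upper bounds on transport [9]. We know of no proof that spin moves over many interparticle distances in the infinite disordered Hubbard chain at positive density and infinite temperature.

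Symmetry alone cannot supply such a proof, since the chain at $U=0$ is $\mathrm{SU}(2)$ symmetric and localised. A non-zero spin-flip term is not enough either, because the dynamics it generates might conserve dressed local spins. In this work we derive the exchange model from the microscopic dynamics and prove a diverging lower bound on the spin it transports.

*Model* – We consider the Hamiltonian on $\mathbb Z$

$$
H=-\sum_{x,s}(c^\dagger_{xs}c_{x+1,s}+\mathrm{H.c.})+\sum_{x,s}v_xn_{xs}+U\sum_xn_{x\uparrow}n_{x\downarrow},\tag{1}
$$

where the $v_x$ are independent and uniform in $[-d,d]$, with $d>0$. The one-particle Hamiltonian $h$ has real orthonormal orbitals $\phi_\alpha$ with energies $\varepsilon_\alpha$. The centre $x_\alpha$ is a site where $|\phi_\alpha|$ is largest. We write $N_\alpha$ and $\mathbf S_\alpha$ for the occupation and spin of an orbital.

In a *$\sigma$-state* $\rho$, each orbital is singly occupied independently with probability $\sigma\in(0,\frac12]$, and the unpaired spins are maximally mixed. The other orbitals are empty or doubly occupied according to any rule that ignores the spins. There are two main examples:

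- the infinite-temperature state with $\langle n_{xs}\rangle=p$, for which $\sigma=2p(1-p)$;
- the half-filled density wave $|0,\uparrow\downarrow,0,\uparrow\downarrow,\dots\rangle$ in the orbital basis, with a fraction $\sigma$ of its orbitals replaced by single spins.

For $I=[1,\ell]$, let $Q_I=\sum_{x\in I}(n_{x\uparrow}+n_{x\downarrow})$ and $M_I=\sum_{x\in I}(n_{x\uparrow}-n_{x\downarrow})$. With the time average $\langle f\rangle_T=T^{-1}\int_0^\infty e^{-t/T}f(t)\,dt$, the charge and spin transfers are

$$
\mathcal V^{\rm c}_\ell(T)=\mathbb E\big\langle\rho\big((Q_I(t)-Q_I)^2\big)\big\rangle_T,\qquad
\mathcal V^{\rm s}_\ell(T)=\mathbb E\big\langle\rho\big((M_I(t)-M_I)^2\big)\big\rangle_T .\tag{2}
$$

Here $\mathbb E$ is the disorder average. The thermodynamic limit is always taken first.

*Method* – Let $\Pi$ be the infinite-time average under the $U=0$ dynamics. Up to functions of the $N_\alpha$, it maps the interaction to $UH_*$, where

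$$
H_*=-2\sum_{\alpha<\beta}J_{\alpha\beta}\,\mathbf S_\alpha\cdot\mathbf S_\beta,\qquad J_{\alpha\beta}=\sum_x\phi_\alpha(x)^2\phi_\beta(x)^2.\tag{3}
$$

This is the exchange Hamiltonian of Ref. [7], with all ranges retained. We analyse it in three steps.

First, a Hellmann–Feynman argument in infinite volume shows that, for almost every potential, the time average of $\partial H_*/\partial v_x$ commutes with every operator conserved by $H_*$.

Second, when spins are dilute, these relations can be solved for the individual pairs. The same property then holds, to exponential accuracy, for each $\mathbf S_\alpha\cdot\mathbf S_\beta$ within a large group of spins. This rests on a rigidity property of products of Anderson eigenfunctions.

Third, if the total spins of two neighbouring blocks were nearly conserved, their scalar product would violate that property. The blocks must therefore exchange spin with their surroundings.

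The Supplemental Material contains the proofs.

*Results* – At $U=0$, both transfers in Eq. (2) tend to the same value $\mathcal V^0_\ell$ as $T\to\infty$.

**Theorem.** *Fix any $d>0$.*

*(i) For almost every potential, every number-conserving quasi-local observable $A$ and every $\tau>0$, the average $\langle A(t)\rangle_{\tau/|U|}$ converges in operator norm as $U\to0^\pm$. The limit is $\langle(\Pi A)(t)\rangle_\tau$, evolved with $\pm H_*$.*

*(ii) In every $\sigma$-state, for all $\ell$ and $\tau$,*

$$
\lim_{U\to0}\mathcal V^{\rm c}_\ell(\tau/|U|)=\mathcal V^0_\ell\le C_d .
$$

*At infinite temperature, $\mathcal V^0_\ell\le C_d\,\sigma$. The constant depends only on $d$.*

*(iii) In every $\sigma$-state,*

$$
\lim_{U\to0}\mathcal V^{\rm s}_\ell(\tau/|U|)=\mathcal V^0_\ell+\mathcal W_\ell(\sigma,\tau),
$$

*where $\mathcal W_\ell$ is positive and increases with $\tau$. For every $\gamma<\frac12$ and all $m\ge m_0(\gamma)$,*

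$$
\liminf_{\sigma\to0}\ \mathcal W_{\lceil m/\sigma\rceil}(\sigma,\infty)\ \ge\ m^{\gamma}.\tag{4}
$$

The interval in Eq. (4) holds $m$ spins on average, and $m$ is arbitrary. The infinite-temperature state is stationary, so there $\mathcal V^{\rm s}_\ell(T)$ is non-decreasing in $T$ by the spectral theorem. This gives a statement at non-zero $U$.

**Corollary.** *Fix $d>0$ and any $E>0$. At infinite temperature and every sufficiently small filling $p>0$, there are $\ell$, $\tau$ and $U_0>0$ such that, for $0<|U|<U_0$,*

$$
\mathcal V^{\rm c}_\ell(\tau/|U|)\le 4C_d\,p,\qquad \mathcal V^{\rm s}_\ell(T)\ge E\quad\text{for all }T\in[\tau/|U|,\infty].
$$

*Discussion* – The difference $M_I(t)-M_I$ is the integrated current through the two ends of $I$. The Corollary therefore bounds the time-averaged variance of the spin carried across a single bond below by $E/4$.

It also constrains local integrals of motion. The quantity $\frac12\mathcal V^{\rm s}_\ell(\infty)$ is the mean squared distance from $M_I$ to the space of all conserved operators, local or not. At $U=0$ this is $O(p)$, uniformly in $\ell$. An arbitrarily weak interaction makes it exceed $E/2$.

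A density wave without unpaired spins is left invariant by $H_*$, in agreement with the stability proposed in Ref. [6]. Equation (4) shows that this stability is singular: the spin transfer diverges as the density of defects tends to zero.

Spin disorder, $v_x(n_{x\uparrow}-n_{x\downarrow})$, is covered by the transformation $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$. It reverses the sign of $U$, up to a conserved term, and interchanges $Q_I$ and $M_I$ up to constants. In the transformed states spin is frozen and the charge transfer diverges.

The order of limits matters: $U\to0$ comes before $\sigma\to0$, and we have no explicit rates. We do not prove unbounded transport at fixed $\sigma$ and $U$, nor the subdiffusion exponent of Ref. [7]. At $\sigma=\frac12$, the lower bound on spin reduces to $\mathcal W_\ell>0$. Charge may also move on much longer time scales, as argued in Ref. [10].

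*Conclusion* – We have proved that a weak Hubbard interaction separates spin from charge in the infinite disordered chain at positive density. The ratio of the two transfers can be made arbitrarily large at every disorder strength. The main open problem is to remove the diluteness condition.

# Supplemental Material

## A. Localised Orbitals

Write $\langle x\rangle=1+|x|$. Almost surely $h$ has simple pure point spectrum, and [11]

$$
\mathbb E\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\le Ce^{-\mu_0|x-y|}.\tag{A1}
$$

For some $\mu=\mu(d)>0$, almost surely there is an integer $\kappa(v)$ such that

$$
|\phi_\alpha(y)|\le\kappa\langle x_\alpha\rangle e^{-\mu|y-x_\alpha|},\tag{A2}
$$

$$
|\varepsilon_\alpha-\varepsilon_\beta|\ge\kappa^{-1}(\langle x_\alpha\rangle+\langle x_\beta\rangle)^{-4}\qquad(\alpha\neq\beta).\tag{A3}
$$

For (A2), sum (A1) against $\langle x\rangle^{-2}e^{2\mu|x-y|}$ with $2\mu<\mu_0$, and use $|\phi_\alpha(y)|^2\le|\phi_\alpha(x_\alpha)\phi_\alpha(y)|$, as in Ref. [12].

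For (A3) we follow Ref. [14]. By Minami's estimate [13], the restriction of $h$ to $[-R,R]$ has two eigenvalues in a given interval of length $\delta$ with probability at most $C\delta^2R^2$. By Borel–Cantelli, all its level spacings exceed $R^{-4}$ for large $R$. Orbitals centred in $[-R/2,R/2]$ are approximate eigenvectors of this restriction with exponentially small error, which gives (A3).

By (A2) and $\sum_\alpha\phi_\alpha(y)^2=1$, an interval of length $r$ inside $[-R,R]$ contains $O(r+\log R)$ centres. For an interval $I\subset[-R,R]$, put $\theta_\alpha=\sum_{y\in I}\phi_\alpha(y)^2$. Only centres within $O(\log R)$ of the ends of $I$ contribute appreciably to the following sum, so

$$
\sum_\alpha\big|\theta_\alpha-\mathbf 1(x_\alpha\in I)\big|=O(\log R).\tag{A4}
$$

In particular $I$ contains $|I|+O(\log R)$ centres.

## B. Varying the Potential at One Site

We twice use the following observation. Let $F$ be a measurable map from a set $\Omega$ of potentials to a separable metric space, and fix a site $x$. For almost every $v\in\Omega$ there are potentials

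$$
v^n=v+\eta_ne_x\in\Omega,\qquad 0\ne\eta_n\to0,\qquad F(v^n)\to F(v).\tag{B1}
$$

Indeed, on each line in the direction $e_x$, the exceptions are isolated points of the graph of $F$. They are countable, and Fubini's theorem applies.

For orbitals $\phi_\alpha$ of $v$ and $\phi'_\beta$ of $v'=v+\eta e_x$, we have

$$
(\varepsilon'_\beta-\varepsilon_\alpha)\langle\phi'_\beta,\phi_\alpha\rangle=\eta\,\phi'_\beta(x)\phi_\alpha(x).\tag{B2}
$$

Define $g^x_\alpha=\sum_{\beta\ne\alpha}\phi_\beta(x)\phi_\beta/(\varepsilon_\beta-\varepsilon_\alpha)$. By (A2) and (A3), $\|g^x_\alpha\|\le C_x\langle x_\alpha\rangle^4$.

**Lemma 1.** *Suppose $v$ and $v'$ satisfy (A2) and (A3) with the same $\kappa$. For small $|\eta|$, the orbitals of $v'$ can be labelled, and their signs chosen, so that*

$$
\|\phi'_\alpha-\phi_\alpha\|\le C|\eta|e^{-\mu|x_\alpha|/2},
$$

*with $C=C(\kappa,x,d)$. Along such potentials with $\eta\to0$, $(\phi'_\alpha-\phi_\alpha)/\eta\to-\phi_\alpha(x)g^x_\alpha$ weakly.*

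*Proof.* Fix $\alpha$. Put $O_\beta=\langle\phi'_\beta,\phi_\alpha\rangle$, $\delta=|\eta|e^{-\mu|x_\alpha|/2}$ and $R=(8/\mu)\ln(1/\delta)\ge4|x_\alpha|$.

By (A2), orbitals with $|x'_\beta|>R$ contribute $O(\delta^4)$ to $\sum_\beta O_\beta^2=1$. The remaining energies are at least $cR^{-4}$ apart, while $\sum_\beta(\varepsilon'_\beta-\varepsilon_\alpha)^2O_\beta^2\le C\delta^2$ by (B2). Since $\delta R^4\to0$ uniformly in $\alpha$, a single orbital has $O_\beta^2\ge\frac34$. Label it $\alpha$. It satisfies $|\varepsilon'_\alpha-\varepsilon_\alpha|\le C\delta$ and, by (A2), $\langle x'_\alpha\rangle\le C\langle x_\alpha\rangle$.

Every other $\beta$ with $|x'_\beta|\le R$ has

$$
|\varepsilon'_\beta-\varepsilon_\alpha|\ge\tfrac12|\varepsilon'_\beta-\varepsilon'_\alpha|\ge c(\langle x'_\beta\rangle+\langle x_\alpha\rangle)^{-4}.
$$

Inserting this and (A2) in (B2) gives $\sum_{\beta\ne\alpha}O_\beta^2\le C\delta^2$, which proves the bound. The labelling is injective by orthonormality, and surjective by exchanging $v$ and $v'$.

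The difference quotients are bounded. Their components along $\phi_\beta$ converge to the stated values by (B2), and the component along $\phi_\alpha$ is $O(\eta)$. ∎

## C. Rigidity of Products of Solutions

Klopp [15] showed that the squares of two Anderson eigenfunctions at different energies are unlikely to be nearly proportional. We need a statement for arbitrarily many functions, with a cubic source.

Take $\varepsilon_1,\dots,\varepsilon_K\in[-d-2,d+2]$, real numbers $c_j$, and a real symmetric matrix $X$ with zero diagonal. Let $\phi_j,\psi_j$ be real sequences, not necessarily normalisable, with

$$
(h-\varepsilon_j)\phi_j=0,\qquad(h-\varepsilon_j)\psi_j=\Big(\sum_kX_{jk}\phi_k^2-c_j\Big)\phi_j.\tag{C1}
$$

These equations, and the products $\phi_j\psi_j$, are preserved by the rescaling

$$
\phi_j\to\phi_j/r_j,\quad\psi_j\to r_j\psi_j,\quad X_{jk}\to r_j^2r_k^2X_{jk},\quad c_j\to r_j^2c_j.\tag{C2}
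$$

Normalise by $\phi_j(0)^2+\phi_j(1)^2=1$. Collect $X$, the $c_j$ and the values $\psi_j(0),\psi_j(1)$ in a vector $Y$, and put $\Phi(x)=\sum_j\phi_j(x)\psi_j(x)$.

**Lemma 2.** *For almost every $v$ and every $K$, there are $n,q,C$, depending only on $v$ and $K$, such that*

$$
|Y|\prod_{j<k}|\varepsilon_j-\varepsilon_k|^q\le C\max_{0\le x\le n}|\Phi(x)|.
$$

*Proof.* Until the last step, assume that the energies are distinct.

*Constant potential.* Suppose the potential equals $u$ on a half-line where $\Phi=0$. Define $z_j$ by $z_j+z_j^{-1}=u-\varepsilon_j$.

For all but countably many $u$, there is no non-trivial relation $\prod_jz_j^{n_j}=1$ with integer $n_j$. Otherwise one relation would hold identically in $u$. Take the largest $\varepsilon_j$ with $n_j\neq0$ and continue around the branch point $u=\varepsilon_j+2$. This inverts $z_j$ and no other factor of the relation, giving the false identity $z_j^{2n_j}\equiv1$. Choose $u$ outside this countable set.

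Write $\phi_j=a_jz_j^x+b_jz_j^{-x}$, inverting $z_j$ if necessary so that $a_j\ne0$. Put $\zeta_j=z_j-z_j^{-1}$. Solving (C1) expresses $\Phi$ as an exponential polynomial. Since

$$
(h-\varepsilon_j)(z_jz_k^2)^x=-\zeta_k\big(z_jz_k-(z_jz_k)^{-1}\big)(z_jz_k^2)^x,
$$

the coefficient of $(z_j^2z_k^2)^x$ in $\Phi$, for $j\neq k$, is

$$
-X_{jk}\,a_j^2a_k^2\,\frac{\zeta_j+\zeta_k}{\zeta_j\zeta_k\big(z_jz_k-(z_jz_k)^{-1}\big)}.
$$

Here $\zeta_j+\zeta_k=(z_j+z_k)(1-(z_jz_k)^{-1})\ne0$, so $X=0$. The coefficient of $xz_j^{2x}$ is then $c_ja_j^2/\zeta_j$, so $c_j=0$.

Thus $\psi_j=a'_jz_j^x+b'_jz_j^{-x}$. The coefficients of $z_j^{\pm2x}$ give $a'_j=0$ and $b_jb'_j=0$. Either $\psi_j=0$, or $\phi_j$ is a pure exponential on the half-line.

*Step potential.* Let the potential take two different admissible values in $[-d,d]$, one on $x\le0$ and one on $x\ge1$. No $\phi_j$ is a pure exponential on both sides, because the ratio $\phi_j(1)/\phi_j(0)$ would determine both values. So $\Phi\equiv0$ forces $Y=0$.

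*Random potential.* Almost surely, every step potential is a pointwise limit of translates $v(\cdot+y_i)$ with $y_i\to+\infty$. Suppose $\Phi(x)=0$ for all $x\ge0$ and $Y\ne0$. Move the origin to $y_i$, restore the normalisation by (C2), and scale $Y$ to unit length. A convergent subsequence gives a solution for the step potential with $\Phi\equiv0$ and $|Y|=1$, which is impossible.

*Uniform bound.* Each $\Phi(x)$ is a polynomial in the energies, the initial values of the $\phi_j$, and $Y$. By Hilbert's basis theorem, finitely many of them, $\Phi(0),\dots,\Phi(n)$, have the same common zeros as all those with $x\ge0$. On the compact parameter set with $|Y|=1$, these zeros lie where two energies coincide.

Łojasiewicz's inequality [16] states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set, and $f=0$ implies $g=0$, then $|g|^q\le C|f|$ for some $q$ and $C$. This proves the claim for $|Y|=1$, and $\Phi$ is linear in $Y$. ∎

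It follows that almost surely *there is no non-trivial finite relation $\sum_\alpha m_\alpha\varepsilon_\alpha=0$ with integer coefficients*. To see this, enumerate the orbitals measurably and suppose one relation holds on a set $\Omega$ of positive measure. Apply (B1) on $\Omega$, with $F$ the orbitals and energies involved. Equation (B2) gives $\sum_\alpha m_\alpha\phi_\alpha(x)^2=0$ for every $x$. This contradicts Lemma 2 with $\psi_\alpha=m_\alpha\phi_\alpha$ and $X=c=0$.

## D. The Weak-Coupling Limit

Let $\mathfrak A$ be the algebra of number-conserving quasi-local observables, and $\mathfrak B$ the subalgebra generated by the $N_\alpha$ and $\mathbf S_\alpha$. The dynamics has generator $\delta_U=\delta_0+U\delta_1$. Its domain contains all polynomials in the orbital operators $f_{\alpha s}=\sum_x\phi_\alpha(x)c_{xs}$ and their adjoints, because $\phi_\alpha\in\ell^1$.

Monomials are eigenvectors of $\delta_0$. By Section C, the eigenvalue vanishes exactly when the monomial conserves every $N_\alpha$. So $\Pi$ is the norm-one conditional expectation onto $\mathfrak B$ that deletes all other monomials. Expanding in orbitals,

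$$
\Pi(n_{x\uparrow}n_{x\downarrow})=(\text{a function of the }N_\alpha)-2\sum_{\alpha<\beta}\phi_\alpha(x)^2\phi_\beta(x)^2\,\mathbf S_\alpha\cdot\mathbf S_\beta .
$$

Hence $\Pi\delta_1B=\delta_*B:=i[H_*,B]$ for polynomials $B\in\mathfrak B$. The interaction $H_*$ is two-body and $\sum_\beta J_{\alpha\beta}=1$. Therefore $\delta_*$ generates a dynamics on $\mathfrak B$, with the polynomials as a core [17].

We now use the averaging method of Ref. [18]. Take $U>0$ and $T=\tau/U$; negative $U$ only changes the sign of $\delta_*$. The time average is the contraction $\mathcal R=(1-T\delta_U)^{-1}$.

If $A$ is a monomial with $\delta_0A=i\lambda A\neq0$, then $(1-T\delta_U)A=-i\lambda TA+O(1)$. So $\mathcal RA\to0$.

If $B\in\mathfrak B$ is a polynomial, then $\Pi(\delta_1B-\delta_*B)=0$. For any $\epsilon>0$ we can therefore choose a polynomial $B_1$ with $\|\delta_1B-\delta_*B+\delta_0B_1\|\le\epsilon$. Then

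$$
\limsup_{U\to0}\big\|(1-T\delta_U)(B+UB_1)-(1-\tau\delta_*)B\big\|\le\tau\epsilon .
$$

Thus $\mathcal R(1-\tau\delta_*)B\to B$. By density, $\mathcal RA\to(1-\tau\delta_*)^{-1}\Pi A$ for all $A\in\mathfrak A$. This proves (i).

A $\sigma$-state satisfies $\rho\circ\Pi=\rho$ and is a $\delta_*$-invariant trace on $\mathfrak B$. Let $\mathcal L=[H_*,\cdot\,]$, a self-adjoint operator for the inner product $\langle B,A\rangle=\rho(B^\dagger A)$ on $\mathfrak B$. Applying (i) to a self-adjoint $A$ and to $A^2$ gives

$$
\lim_{U\to0}\big\langle\rho\big((A(t)-A)^2\big)\big\rangle_{\tau/|U|}=2\rho\big((A-\Pi A)^2\big)+2\Big\langle\Pi A,\frac{\tau^2\mathcal L^2}{1+\tau^2\mathcal L^2}\Pi A\Big\rangle.\tag{D1}
$$

The disorder average commutes with this limit by bounded convergence.

Put $\theta_{\alpha\beta}=\sum_{x\in I}\phi_\alpha(x)\phi_\beta(x)$. For both $A=Q_I$ and $A=M_I$,

$$
\rho\big((A-\Pi A)^2\big)=\sum_{\alpha\ne\beta}\theta_{\alpha\beta}^2\sum_s\rho\big(f^\dagger_{\alpha s}f_{\alpha s}f_{\beta s}f^\dagger_{\beta s}\big).
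$$

The inner sum is at most 2, and equals $\sigma$ at infinite temperature. Also

$$
\sum_{\alpha\ne\beta}\theta_{\alpha\beta}^2=\sum_{x\in I,\,y\notin I}\sum_\alpha\phi_\alpha(x)^2\phi_\alpha(y)^2,
$$

whose mean is bounded uniformly in $\ell$ by (A1). The mean of the first term in (D1) is $\mathcal V^0_\ell$. Since $\Pi Q_I=\sum_\alpha\theta_\alpha N_\alpha$ is conserved by $H_*$, this proves (ii).

For $\Pi M_I=2\sum_\alpha\theta_\alpha S^z_\alpha$, the mean of the last term defines $\mathcal W_\ell(\sigma,\tau)$. It increases with $\tau$, and depends on the state only through $\sigma$.

It is positive because $\mathcal L\,\Pi M_I$ is a sum of orthogonal terms proportional to $J_{\alpha\beta}(\theta_\alpha-\theta_\beta)(\mathbf S_\alpha\times\mathbf S_\beta)^z$. An orbital with $\theta_\alpha>0$ overlaps infinitely many others, while $\sum_\beta\theta_\beta=\ell$ is finite, so some term is non-zero.

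With $P$ the projection onto $\ker\mathcal L$,

$$
\mathcal W_\ell(\sigma,\infty)=2\,\mathbb E\,\|(1-P)\Pi M_I\|_2^2.\tag{D2}
$$

From now on we may take $\rho$ to be the infinite-temperature state.

## E. A Hellmann–Feynman Identity in Infinite Volume

The state $\rho$ is a trace on $\mathfrak A$ and is invariant under one-particle unitaries. The Hilbert space $L^2(\mathfrak A,\rho)$ is separable and independent of $v$. We regard $P=P_v$ as a projection on it.

Conditioning on all the $N_\alpha$ leaves a spin-$\frac12$ system on the set $\Sigma$ of singly occupied orbitals. We write $\mathrm{tr}$ for its normalised trace. The projection $P$ acts within each such system as the infinite-time average.

**Lemma 3.** *Fix $\sigma$. For almost every $v$, the following holds. Let $A,B\in\ker\mathcal L$ be self-adjoint, and define*

$$
X_{\alpha\beta}=i\,\mathrm{tr}\big(B\,[\mathbf S_\alpha\cdot\mathbf S_\beta,A]\big),\qquad w_\alpha=\sum_\beta X_{\alpha\beta}\phi_\beta^2,\qquad\psi_\alpha(x)=\langle g^x_\alpha,w_\alpha\phi_\alpha\rangle .
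$$

*Then, for almost every occupation pattern,*

$$
\sum_\alpha\phi_\alpha(x)\psi_\alpha(x)=0\quad\text{for all }x.\tag{E1}
$$

The array $X$ is real, symmetric, bounded and supported in $\Sigma\times\Sigma$, and it has zero diagonal. The definition of $g^x_\alpha$ gives

$$
(h-\varepsilon_\alpha)\psi_\alpha=(w_\alpha-c_\alpha)\phi_\alpha,\qquad c_\alpha=\langle\phi_\alpha,w_\alpha\phi_\alpha\rangle.\tag{E2}
$$

*Proof.* Fix $x$. Apply (B1) to $F=(\kappa,P_v)$, with the strong operator topology on projections. Label the orbitals $\phi^n_\alpha$ of $v^n$ by Lemma 1. The map $\phi_\alpha\mapsto\phi^n_\alpha$ induces a unitary $\Theta_n$ on $L^2(\mathfrak A,\rho)$, and $\Theta_n\to1$ strongly.

Conjugation by $\Theta_n$ turns the Liouvillian of $v^n$ into an operator $\mathcal L_n$ on the original spins, with couplings $J^n_{\alpha\beta}$. By Lemma 1,

$$
\sum_{\alpha,\beta}|J^n_{\alpha\beta}-J_{\alpha\beta}|\le4\sum_\alpha\|\phi^n_\alpha-\phi_\alpha\|\le C|\eta_n| .
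$$

So $\mathcal L_n-\mathcal L$ is bounded, and the two operators have the same domain.

The vectors $B_n=\Theta_n^{-1}P_{v^n}B$ lie in $\ker\mathcal L_n$ and converge to $B$. Self-adjointness gives $\langle B_n,(\mathcal L_n-\mathcal L)A\rangle=0$. With $X^n_{\alpha\beta}=i\langle B_n,[\mathbf S_\alpha\cdot\mathbf S_\beta,A]\rangle$, this reads $\sum_{\alpha,\beta}X^n_{\alpha\beta}(J^n_{\alpha\beta}-J_{\alpha\beta})=0$. By the symmetry of $X^n$, it is equivalent to

$$
\sum_\alpha\Big\langle\frac{\phi^n_\alpha-\phi_\alpha}{\eta_n},\ (\phi^n_\alpha+\phi_\alpha)\sum_\beta X^n_{\alpha\beta}\big((\phi^n_\beta)^2+\phi_\beta^2\big)\Big\rangle=0 .
$$

The sum over $\beta$ is uniformly bounded and converges pointwise. So the right-hand vector converges in $\ell^2$, while the left-hand one converges weakly. The $\alpha$-th term is $O(e^{-\mu|x_\alpha|/2})$, so we may pass to the limit. This gives (E1) averaged over occupation patterns.

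Finally, (E1) is linear in $X$ with absolutely summable coefficients, and $B$ may be multiplied by any bounded real function of the $N_\alpha$. Hence (E1) holds for almost every pattern. ∎

## F. Separating the Exchange Couplings

Set $\Lambda=1+16\mu^{-1}\ln(2d+3)$.

**Lemma 4.** *For almost every $v$ and every $K$, there is $C=C(v,K)$ with the following property for all $R\ge2$. Let $X$ be real and symmetric with zero diagonal, supported in $\Sigma\times\Sigma$, with $|X_{\alpha\beta}|\le1$. Suppose it satisfies (E1), and at most $K$ orbitals of $\Sigma$ are centred in $[-R,R]$. Then*

$$
|X_{\alpha\beta}|\le CR^Ce^{-\mu R/4}\qquad\text{whenever }|x_\alpha|,|x_\beta|\le R/\Lambda .
$$

*Proof.* Choose $n$ so that Lemma 2 applies to any number of functions up to $K$. Work on the fixed window $[0,n]$.

By (A2) and the bound on $g^x_\alpha$, orbitals with $|x_\alpha|>R$ contribute $O(e^{-\mu R/2})$ to (E1). They contribute $O(e^{-\mu R})$ to each $w_\alpha$.

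Delete them from (E1) and (E2), keeping the $c_\alpha$ and the initial values $\psi_\alpha(0),\psi_\alpha(1)$. This changes the remaining $\psi_\alpha$ by $O(e^{-\mu R})$ on the window. We obtain a solution of (C1) with at most $K$ functions and $\max_{[0,n]}|\Phi|=O(e^{-\mu R/2})$.

Its energies are at least $cR^{-4}$ apart by (A3). Apply (C2) with $r_\alpha^2=\phi_\alpha(0)^2+\phi_\alpha(1)^2$, and then Lemma 2:

$$
r_\alpha^2r_\beta^2|X_{\alpha\beta}|\le CR^Ce^{-\mu R/2}.
$$

Transfer matrices and their inverses have norm at most $2d+3$. Also $|\phi_\alpha(x_\alpha)|\ge1/\|\phi_\alpha\|_1\ge c/\langle x_\alpha\rangle$. Hence $r_\alpha\ge c\langle x_\alpha\rangle^{-1}(2d+3)^{-|x_\alpha|}$, and the choice of $\Lambda$ gives the claim. ∎

## G. The Lower Bound on Spin Transfer

Fix an occupation pattern. Let $\mathbf L$ and $\mathbf L'$ be the total spins of two disjoint sets, each containing between $m/2$ and $2m$ spins. Define

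$$
\Gamma=\mathbf L\cdot\mathbf L',\qquad Z=L^xL'^y-L^yL'^x,\qquad b=\max\big(\|(1-P)L^z\|_2,\|(1-P)L'^z\|_2\big).
$$

Norms are taken with respect to $\mathrm{tr}$. By rotation invariance, $b$ does not depend on which spin component is used.

**Lemma 5.** *Let $\gamma<\frac12$ and let $m$ be large enough, depending only on $\gamma$. If $|\mathrm{tr}(PZ\,[\Gamma,PL^z])|\le1$, then $b^2\ge m^\gamma$.*

*Proof.* Suppose $b^2<m^\gamma$, and put $\beta=b/\sqrt m$. Every component of $\mathbf L$ and $\mathbf L'$ has $L^q$ norm at most $C_q\sqrt m$ for finite $q$. The time average $P$ contracts these norms.

Fix $\vartheta\in(0,1)$. Interpolation and Hölder's inequality give the following rule. Suppose $\|D\|_2\le\epsilon y$, and $\|D\|_q\le C_qy$ and $\|D'\|_q\le C_qy'$ for all finite $q$. Then $DD'$ and $D'D$ have $L^2$ norm at most $C\epsilon^\vartheta yy'$.

The operator $(PL^x)(PL'^y)-(PL^y)(PL'^x)$ is conserved, and by the rule it lies within $C\beta^\vartheta m$ of $Z$. Applying the rule once more,

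$$
\|Z-PZ\|_2\le C\beta^\vartheta m,\qquad\|[Z-PZ,\Gamma]\|_2\le C\beta^{\vartheta^2}m^2 .
$$

The spin commutation relations give $[\Gamma,L^z]=iZ$ and $\|Z\|_2^2\ge m^2/32$. They also show that $[Z,\Gamma]$ is cubic in the block spins, so $\|[Z,\Gamma]\|_2\le Cm^{3/2}$. Cyclicity of the trace yields

$$
\mathrm{tr}(PZ\,[\Gamma,PL^z])=i\|PZ\|_2^2-\mathrm{tr}\big((L^z-PL^z)[PZ,\Gamma]\big).
$$

Its modulus is therefore at least

$$
m^2\Big(\frac1{32}-C\beta^{2\vartheta}-C\beta-Cb\beta^{\vartheta^2}\Big).
$$

We have $\beta\to0$ and $b\beta^{\vartheta^2}\le m^{\gamma/2-\vartheta^2(1-\gamma)/2}$. Since $\gamma<\frac12$, this exponent is negative for $\vartheta$ close to 1. The modulus then exceeds 1 for large $m$, a contradiction. ∎

*Proof of Eq. (4).* Fix a large $m$ and a sequence $\sigma\to0$. Fix a potential for which the lemmas hold along the whole sequence.

Put $\ell=\lceil m/\sigma\rceil$, $I=[1,\ell]$, $I'=[1-\ell,0]$ and $R=\Lambda\ell$. Let $\mathbf L$ and $\mathbf L'$ be the sums of $\mathbf S_\alpha$ over the orbitals centred in $I$ and $I'$.

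By (A4), the numbers of spins in $I$, $I'$ and $[-R,R]$ converge to Poisson variables with means $m$, $m$ and $2\Lambda m$. So for small $\sigma$, with probability at least $\frac12$, both blocks contain between $m/2$ and $2m$ spins and $[-R,R]$ contains at most $4\Lambda m$.

On this event, apply Lemma 3 with $A=PL^z$ and $B=PZ$. The array $X$ is bounded by $Cm^{3/2}$. Lemma 4 then gives

$$
|\mathrm{tr}(PZ\,[\Gamma,PL^z])|\le\sum_{x_\alpha\in I,\ x_\beta\in I'}|X_{\alpha\beta}|\le C(v,m)R^{C(v,m)}e^{-\mu R/4},
$$

which tends to zero with $\sigma$. Lemma 5 applies. Averaging over occupation patterns,

$$
\liminf_{\sigma\to0}\big(\|(1-P)L^z\|_2^2+\|(1-P)L'^z\|_2^2\big)\ge\tfrac12m^\gamma .
$$

By (A4), $\|\frac12\Pi M_I-L^z\|_2^2=O(\sigma\log\ell)\to0$, and likewise for $I'$. The two intervals give the same disorder average by translation invariance. Fatou's lemma and Eq. (D2) now give

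$$
\liminf_{\sigma\to0}\mathcal W_\ell(\sigma,\infty)\ge2m^\gamma ,
$$

which implies Eq. (4) and completes the proof of the Theorem. ∎
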